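# A short proof of the Noumi–Yamada theorem on birational Weyl group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noumi and Yamada attached to every generalized Cartan matrix a birational action of its Weyl group on variables $\alpha_i,f_i,\tau_i$. We give a short, self-contained proof of the Coxeter relations under their exact hypotheses, treating types $A_2$, $B_2$ and $G_2$ together. The proof uses a $2\times2$ characteristic polynomial, a telescoping product and two explicit invariants. The same formulas determine exactly when the relations hold.

## 1. The theorem, earlier proofs, and what is new

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $I$ finite. Thus $a_{ii}=2$, the other entries are nonpositive integers, and $a_{ij}=0$ if and only if $a_{ji}=0$. We do not assume that $A$ is symmetrizable. The Weyl group $W(A)$ has generators $s_i$ and relations
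$$s_i^2=1,\qquad (s_is_j)^{m_{ij}}=1\quad(i\ne j),$$
where $m_{ij}=2,3,4,6$ for $a_{ij}a_{ji}=0,1,2,3$. No relation is imposed on a pair with $a_{ij}a_{ji}\ge4$.

Let $U=(u_{ij})$ be a complex matrix with zero diagonal. Consider the rational function fields
$$K=\mathbb C(\alpha_l,f_l: l\in I)\ \subset\ L=K(\tau_l:l\in I),$$
and the substitutions
$$s_i(\alpha_l)=\alpha_l-a_{il}\alpha_i,\qquad s_i(f_l)=f_l+u_{il}\frac{\alpha_i}{f_i},$$
$$s_i(\tau_l)=\tau_l\quad(l\ne i),\qquad s_i(\tau_i)=\frac{f_i}{\tau_i}\prod_{l\ne i}\tau_l^{-a_{li}}.$$

We use two conditions on a pair of distinct indices.

**(F)** If $a_{ij}=0$, then $u_{ij}=u_{ji}=0$. If the pair can be ordered so that $(a_{ij},a_{ji})=(-k,-1)$ with $k\in\{1,2,3\}$, then $u_{ij}=-c\,u_{ji}$, where
$$c=1\ \ (k=1),\qquad c\in\{1,2\}\ \ (k=2),\qquad c\in\{1,\tfrac32,2,3\}\ \ (k=3).$$

**(T)** The same condition, with $c=k$.

**Theorem 1** (Noumi–Yamada [1, Theorems 1.1 and 2.1]).

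(a) *If every pair satisfies* (F), *the $s_i$ define an action of $W(A)$ on $K$ by field automorphisms.*

(b) *If every pair satisfies* (T), *they define such an action on $L$.*

### Earlier proofs

I know of three approaches.

1. In [1], both statements are referred to a direct computation of the Coxeter relations, which is not printed. In type $G_2$ the relation is a word of twelve birational substitutions, and there are four values of $c$ to check.

2. Noumi and Yamada [2] generalize the action to nilpotent Poisson algebras. Their proof rests on six rank two identities; those of types $B_2$ and $G_2$ were checked by computer algebra [2, §3.2]. They also obtain the action from the Gauss decomposition in a Kac–Moody group [2, §4].

3. Kuroki [3, Theorem 4.3], [4, Theorem 1.11] quantizes the action for symmetrizable $A$, using conjugation by non-integral powers of Chevalley generators. The braid relations then follow from the Verma identities. This deduction is short, but it needs those identities, a construction of the non-integral powers, and a classical limit to return to the commutative setting.

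The last two approaches cover Poisson and quantum actions that are not treated here. However, the dictionary with [1] given at the end of [2, §1] produces only $c=k$. Transposing the rank two Cartan matrix and rescaling a root gives $c=1$ as well. For the values $c=\frac32$ and $c=2$ in type $G_2$, I know of no earlier proof other than direct computation.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It covers all values of $c$ together and uses nothing beyond linear algebra. The key observation is that $s_i$ and $s_j$ act linearly on the span of $\alpha_i$, $\alpha_j$ and the product $f_if_j$, and that (F) makes some reflection fix $f_if_j$. No nonlinear computation in the proof composes more than two substitutions.

The method also gives a converse, which I have not found in the literature.

**Theorem 2.** *Let $U$ be any complex matrix with zero diagonal, and let $i\ne j$ with $a_{ij}a_{ji}\le3$.*

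(a) *The relation $(s_is_j)^{m_{ij}}=1$ holds on $K$ if and only if the pair satisfies* (F), *or row $i$ of $U$ is zero, or row $j$ of $U$ is zero.*

(b) *It holds on $L$ if and only if the pair satisfies* (T).

Three ingredients have precedents. Step 1 below is the classical computation of the order of a product of two reflections. Rule (2) is the dual reflection action, familiar from Mozes's numbers game [5]. In type $A_2$, the $s_i$-invariance of $f_j\,s_j(f_i)$ used in Step 4 was observed in [2, §2.2]. Everything needed is proved below.

## 2. Proof of Theorem 1

Each $s_i$ is an automorphism of $L$ preserving $K$. Indeed, it is an invertible linear change of the $\alpha_l$, extended by translations of the $f_l$ with $l\ne i$, and then by an inversion of $\tau_i$. It negates $\alpha_i$ and fixes $f_i$ and all $\tau_l$ with $l\neq i$, so the defining formulas give $s_i^2=1$.

Fix $i\ne j$ with $a_{ij}a_{ji}\le3$, and write
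$$s=s_i,\quad t=s_j,\quad \rho=st,\quad m=m_{ij},$$
$$\alpha=\alpha_i,\quad \beta=\alpha_j,\quad x=f_i,\quad y=f_j,\quad u=u_{ij},\quad v=u_{ji}.$$
We must show that $\rho^m$ fixes each generator of the field.

Suppose first that $a_{ij}=0$, so that $u=v=0$. Then $s$ fixes $\beta,y,t\tau_j$, and $t$ fixes $\alpha,x,s\tau_i$. Hence $st$ and $ts$ both act by
$$\alpha_l\mapsto\alpha_l-a_{il}\alpha-a_{jl}\beta,\qquad f_l\mapsto f_l+u_{il}\frac\alpha x+u_{jl}\frac\beta y,\qquad \tau_i\mapsto s\tau_i,\qquad \tau_j\mapsto t\tau_j,$$
and fix the other $\tau_l$. So $\rho^2=1$.

From now on $(a_{ij},a_{ji})=(-k,-1)$, with $k=1,2,3$ and $m=3,4,6$ respectively. Thus
$$s\alpha=-\alpha,\qquad s\beta=\beta+k\alpha,\qquad t\alpha=\alpha+\beta,\qquad t\beta=-\beta.$$
The polynomial $\Phi(X)=X^2-(k-2)X+1$ is the $m$-th cyclotomic polynomial, so $(X-1)\Phi(X)$ divides $X^m-1$. Therefore, for an element $g$ of any abelian group on which $\rho$ acts,
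$$(\rho-1)\Phi(\rho)\,g=0\quad\Longrightarrow\quad\rho^mg=g.\tag{1}$$
We apply this once in the additive group of $L$ and once in its multiplicative group. Let $F\subset L$ be the subfield fixed by both $s$ and $t$.

### Step 1. Linear elements

Call $g\in L$ *linear of type $(p,q)$* if
$$sg=g+p\alpha,\qquad tg=g+q\beta,\qquad p,q\in F.$$
We claim that $\rho^m$ fixes every linear element.

We have $\rho\alpha=(k-1)\alpha+\beta$ and $\rho\beta=-k\alpha-\beta$. This matrix has trace $k-2$ and determinant $1$, so $\Phi(\rho)$ annihilates $F\alpha+F\beta$. If $g$ is linear, then $(\rho-1)g=p\alpha+q\,s\beta$ lies in $F\alpha+F\beta$. The claim follows from (1).

In particular, $\rho^m$ fixes every $\alpha_l$.

### Step 2. The variables $x$ and $y$

The product $z=xy$ is linear of type $(u,v)$, so $\rho^mz=z$. Directly from the definition, if $g$ has type $(p,q)$, then
$$sg\text{ has type }(-p,\ p+q),\qquad tg\text{ has type }(p+kq,\ -q).\tag{2}$$
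A linear element is fixed by $s$ exactly when $p=0$, and by $t$ exactly when $q=0$. This gives the following table. In each row, the last three entries are equivalent.

| $g$ | type of $g$ | condition | effect on $g$ | effect on $z$ |
|---|---|---|---|---|
| $tsz$ | $((k-1)u+kv,\ -u-v)$ | $(k-1)u+kv=0$ | $sg=g$ | $\rho^{2}sz=z$ |
| $sz$ | $(-u,\ u+v)$ | $u+v=0$ | $tg=g$ | $\rho\, sz=z$ |
| $z$ | $(u,\ v)$ | $u=0$ | $sg=g$ | $sz=z$ |
| $z$ | $(u,\ v)$ | $v=0$ | $tg=g$ | $\rho^{-1}sz=z$ |
| $tz$ | $(u+kv,\ -v)$ | $u+kv=0$ | $sg=g$ | $\rho^{-2}sz=z$ |
| $stz$ | $(-u-kv,\ u+(k-1)v)$ | $u+(k-1)v=0$ | $tg=g$ | $\rho^{-3}sz=z$ |

Every ratio allowed by (F) occurs in the table. The ratio $c=1$ is row 2 and $c=k$ is row 5. For $k=3$, the ratios $c=\frac32$ and $c=2$ are rows 1 and 6. Hence **$sz$ lies in the $\rho$-orbit of $z$.**

Since $ty=y$ and $sx=x$, we have $\rho y/y=sy/y=sz/z$. Telescoping gives
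$$\frac{\rho^my}{y}=\prod_{e=0}^{m-1}\frac{\rho^e(sz)}{\rho^e(z)}.\tag{3}$$
Because $\rho^mz=z$ and $sz$ is in the orbit of $z$, the numerators are a cyclic permutation of the denominators. So $\rho^m$ fixes $y$, and therefore also $x=z/y$.

### Step 3. The remaining $f_l$

By (F), either $uv\ne0$ or $u=v=0$. In the first case the element
$$f_l-\frac{u_{il}}{u}\,y-\frac{u_{jl}}{v}\,x$$
is fixed by both $s$ and $t$, so $\rho^m$ fixes $f_l$ by Step 2. In the second case $x,y\in F$. Then $f_l$ is linear of type $(u_{il}/x,\ u_{jl}/y)$, and Step 1 applies.

This proves (a).

### Step 4. The $\tau$-variables

Assume (T), that is, $u+kv=0$. Put
$$J=x\cdot t(x)\cdot y=x\cdot t(z).$$
The first expression shows that $t$ fixes $J$. The second shows that $s$ fixes $J$, because $s$ fixes $tz$ by row 5 of the table. So $J\in F$.

The $\tau_l$ with $l\ne i,j$ also lie in $F$. For certain monomials $P,Q$ in these variables,
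$$s\tau_i=\frac{xP\tau_j}{\tau_i},\qquad t\tau_j=\frac{yQ\tau_i^{\,k}}{\tau_j}.$$
Consequently
$$\rho\tau_i=\frac{xP\tau_j}{\tau_i},\qquad \rho^{-1}\tau_i=t(s\tau_i)=\frac{t(x)\,y\,PQ\,\tau_i^{\,k-1}}{\tau_j}.$$
Multiplying these gives
$$\rho(\tau_i)\cdot\tau_i^{-(k-2)}\cdot\rho^{-1}(\tau_i)=JP^2Q.\tag{4}$$
In the abelian group $L^\times$, the left side is $\rho^{-1}\Phi(\rho)$ applied to $\tau_i$. The right side is fixed by $\rho$. Hence (1) gives $\rho^m\tau_i=\tau_i$. Then $\rho^m$ also fixes $\tau_j=\tau_i\,\rho(\tau_i)/(xP)$.

Since (T) implies (F), this and (a) prove (b). $\qquad\blacksquare$

**Remark.** The proof explains the list of ratios in (F). The vector
$$\lambda=-\frac{(2u+kv)\alpha+(u+2v)\beta}{4-k}$$
has type $(u,v)$, so $z-\lambda\in F$. A reflection therefore fixes $z$ exactly when $\lambda$ lies on its mirror in the plane $\mathbb C\alpha+\mathbb C\beta$. There are $m$ mirrors. Two of them are $u=0$ and $v=0$. The other $m-2=1,2,4$ are the ratios listed by Noumi and Yamada.

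## 3. Proof of Theorem 2

This section is not needed for Theorem 1. We keep the notation above. Section 2 used (F) and (T) only for the pair $i,j$, so their sufficiency is already proved.

### The case $m=2$

The automorphisms $st$ and $ts$ agree on every $\alpha_l$. They agree on $f_l$ if and only if
$$u_{il}\,\alpha\Big(\frac1x-\frac1{tx}\Big)=u_{jl}\,\beta\Big(\frac1y-\frac1{sy}\Big).$$
After clearing denominators, this reads
$$u_{il}v\;y\,(xy+u\alpha)=u_{jl}u\;x\,(xy+v\beta),$$
which is equivalent to $u_{il}v=u_{jl}u=0$. These equations hold for all $l$ exactly when $u=v=0$ or one of the rows $i,j$ is zero. This proves (a) for $m=2$.

For (b), note that $ts(\tau_i)/st(\tau_i)=t(x)/x$. So the relation on $L$ forces $v=0$, and by symmetry $u=0$.

### The case $m\ge3$, part (a)

Step 1, the table, and identities (3) and (4) hold for every $U$. Put $E=\mathbb C\alpha+\mathbb C\beta$. The eigenvalues of $\rho$ on $E$ are primitive $m$-th roots of unity. Every image of $z$ under the group $\langle s,t\rangle$ lies in $z+E$, and $z$ is transcendental over $\mathbb C(\alpha,\beta)$.

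If $u=v=0$, then (F) holds and there is nothing to prove.

*Suppose $uv\ne0$ and $\rho^m=1$ on $K$.* By (3),
$$\prod_{e=0}^{m-1}\rho^e(sz)=\prod_{e=0}^{m-1}\rho^e(z).$$
Both sides are products of monic linear polynomials in $z$ over $\mathbb C(\alpha,\beta)$. By unique factorization, $\rho^nsz=z$ for some $n$. Since $m\le6$, we may take $-3\le n\le2$, so one of the six conditions in the table holds. For $uv\ne0$ these conditions give exactly the ratios in (F).

*Suppose $u=0$ and $v\ne0$.* Then $y\in F$, so $\rho^m$ fixes $y$ and $x=z/y$. The element $g=f_l-(u_{jl}/v)x$ satisfies $tg=g$ and $sg=g+u_{il}\,y\alpha/z$. Therefore
$$\rho^mf_l-f_l=\rho^mg-g=u_{il}\,y\sum_{e=0}^{m-1}\frac{\rho^e\alpha}{\rho^ez}.$$
The vector $\rho z-z=v\,s\beta\in E$ is nonzero. For $0<e<m$ the operator $1+\rho+\dots+\rho^{e-1}$ is invertible on $E$, so
$$\rho^ez-z=(1+\rho+\dots+\rho^{e-1})(\rho z-z)\ne0.$$
Thus only the term $e=0$ of the sum has a pole at $z=0$, and the sum is nonzero. It follows that $\rho^m=1$ on $K$ if and only if row $i$ of $U$ is zero.

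*Suppose $v=0$ and $u\ne0$.* The same argument applies with $i$ and $j$ exchanged and $\rho^{-1}$ in place of $\rho$. It shows that $\rho^m=1$ on $K$ if and only if row $j$ is zero.

### The case $m\ge3$, part (b)

Suppose $\rho^m=1$ on $L$. For every $U$, the element $J$ is fixed by $t$, so
$$R:=\frac{\rho J}{J}=\frac{s(tz)}{tz}=1+\frac{(u+kv)\alpha}{tz}.$$
Write $X^m-1=\Theta(X)(X-1)\Phi(X)$ with $\Theta=\sum_e\theta_eX^e\in\mathbb Z[X]$. By (4), the equality $\rho^m\tau_i=\tau_i$ gives
$$\prod_e(\rho^eR)^{\theta_e}=1.$$
Expand the left side in powers of $1/z$ over $\mathbb C(\alpha,\beta)$. The coefficient of $1/z$ is $(u+kv)\,\Theta(\rho)\alpha$, so this must vanish. Since $\Theta$ is coprime to $\Phi$, the operator $\Theta(\rho)$ is invertible on $E$. Hence $u+kv=0$, which is (T). $\qquad\blacksquare$

## References

[1] M. Noumi and Y. Yamada, *Affine Weyl groups, discrete dynamical systems and Painlevé equations*, Comm. Math. Phys. **199** (1998), 281–295.

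[2] M. Noumi and Y. Yamada, *Birational Weyl group action arising from a nilpotent Poisson algebra*, arXiv:math/0012028.

[3] G. Kuroki, *Quantum groups and quantization of Weyl group symmetries of Painlevé systems*, arXiv:0808.2604.

[4] G. Kuroki, *Regularity of quantum τ-functions generated by quantum birational Weyl group actions*, arXiv:1206.3419.

[5] S. Mozes, *Reflection processes on graphs and Weyl groups*, J. Combin. Theory Ser. A **53** (1990), 128–142.
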